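# Counting perfect binary codes by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Krotov–Avgustinovich lower bound on the number of 1-perfect binary codes, including its exact form and its asymptotics. The proof is a single induction on affine subspaces and uses no automorphism groups. As a separate application, we show that the bound can be multiplied by $15-o(1)$. This disproves the conjecture that it is asymptotically tight.

## 1. Introduction

Throughout, $n=2^m\ge16$ and $k$ is a power of two. An *extended perfect code* is a set of $2^{n-1}/n$ even-weight words of $\mathbb F_2^n$, no two at distance 2. Deleting the last coordinate is a bijection from these codes onto the 1-perfect binary codes of length $n-1$. Their number is denoted by $B(n-1)$.

Vasil'ev [2] gave the first doubly exponential lower bound on $B(n-1)$. It was improved by Avgustinovich and Solov'eva [3], Malyugin [4] and Krotov [5], and then by Krotov and Avgustinovich [1]. To state their result, put

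$$
d_k=2\left(\frac12\binom{k}{k/2}\right)^{n/k},\qquad
v_k=2^{n/k-1},\qquad
M_k=\frac kn\,v_k,\qquad
R=\frac{n!}{6\,((n/4)!)^4}.
$$

Note that

$$M_{n/2}=1,\qquad M_k=v_{2k}M_{2k}.\tag{1}$$

**Theorem 1** ([1, Theorems 1 and 2]). *There is an explicit family of exactly*

$$K(n)=R\prod_{k=2,4,\dots,n/4}\left(d_k^{\,v_{2k}}-d_kv_{2k}\right)^{M_{2k}}$$

*extended perfect codes of length $n$. Hence $B(n-1)\ge K(n)$. Moreover, as $n\to\infty$,*

$$K(n)\sim U(n):=R\prod_{k=2,4,\dots,n/4}d_k^{\,M_k}.$$

I know of no other proof of this theorem and of no later improvement. Conjecture 1 of [1] asserts that $B(n-1)\sim K(n)$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which uses no outside result.

The proof in [1] moves nested components of the Hamming code by isometries that preserve their neighbourhoods. It determines these neighbourhoods and their closures, finds the structure and orders of two series of automorphism groups, and chooses compatible coset representatives. It then analyses "degenerate" collections of representatives.

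We instead start from a large affine subspace and repeatedly discard half of it. The Hamming code, neighbourhoods, closures, groups and representatives are no longer needed. The minimum distance follows from one observation, (2) below. The number $d_k$, a group index in [1], comes from counting bisections of sets. The correction $d_kv_{2k}$ comes from counting extensions of an affine function.

Two ideas are retained from earlier work. Assembling a code from independent pieces with prescribed block parities is due to Phelps [6] and Krotov [7]; see also [8]. Recognising a piece by its affine hull is the idea behind the "bold components" of [1].

The second contribution is that the bound is not tight.

**Theorem 2.** *As $n\to\infty$, $B(n-1)\ge(15-o(1))K(n)$. In particular, Conjecture 1 of [1] is false.*

Theorem 2 is proved in Section 3. The appendix checks that the family in Section 2 is exactly that of Construction 3 in [1], so Theorem 1 is also obtained in its original wording. Section 2 depends on neither of these parts.

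## 2. Proof of Theorem 1

A *flat* is an affine subspace of $\mathbb F_2^n$, and the *hull* of a set is the smallest flat containing it. We write $e_i$ for the unit vectors, and $x(S)=\sum_{i\in S}x_i$ for the parity of a word $x$ on a set $S$ of coordinates.

### Cells and halves

Split the coordinates into $n/k$ *blocks* of size $k$, and prescribe the parity on every block. The resulting flat $X$ is a *$k$-cell*.

For $k\ge2$, bisect every block into two equal *half-blocks*, and let $S$ consist of one half-block from each block. The two flats
$$\{x\in X:x(S)=0\},\qquad \{x\in X:x(S)=1\}$$
are called *halves* of $X$. This pair depends only on the bisections, because block parities are constant on $X$. Prescribing the parities on all half-blocks splits a half $Y$ into $v_k$ parallel $(k/2)$-cells, its *subcells*.

For $x\in Y$ and $i\ne j$,

$$x+e_i+e_j\in Y\iff i\text{ and }j\text{ lie in the same half-block}.\tag{2}$$

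Indeed, staying in $X$ means that $i,j$ lie in the same block, and preserving $x(S)$ means that both or neither lie in $S$.

By (2), two words of $Y$ at distance 2 lie in the same subcell. Also, $Y$ determines its half-blocks, just as $X$ determines its blocks. Since a block has $\frac12\binom{k}{k/2}$ bisections, a $k$-cell has exactly $d_k$ halves.

### The induction

Define the *fillings* of a half $Y$ recursively.

* If $Y$ is a half of a 2-cell, its only filling is $Y$.
* If $Y$ is a half of a $2k$-cell, $k\ge2$, let $Z_1,\dots,Z_v$ be its subcells, where $v=v_{2k}$. Choose a half $H_i$ of each $Z_i$ so that $H=\bigcup H_i$ is **not a flat**. Then choose a filling $G_i$ of each $H_i$. The set $G=\bigcup G_i$ is a filling of $Y$.

**Lemma 1.** *Let $Y$ be a half of a $k$-cell, $2\le k\le n/2$. Every filling of $Y$ has $2|Y|/k$ words, no two at distance 2, and has hull $Y$. Different choices give different fillings, and the number $b_k$ of fillings satisfies*

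$$b_2=1,\qquad b_{2k}=\left(d_k^{\,v_{2k}}-d_kv_{2k}\right)b_k^{\,v_{2k}}\quad(k\le n/4).\tag{3}$$

*Proof.* For a half of a 2-cell the subcells are single words, so the claim follows from (2). Now let $Y$ be a half of a $2k$-cell, with the notation above.

By induction, $|G|=\sum 2|H_i|/k=|Y|/k$. Two words of $G$ at distance 2 would lie in one subcell, hence in one $G_i$, which is impossible.

The hull of $G$ contains the hull $H_i$ of each $G_i$, so it contains $H$. The set $H$ has $|Y|/2$ words and is not a flat. Thus the hull of $G$ has more than $|Y|/2$ words, and equals $Y$.

The filling $G$ determines the choices, since $G_i=G\cap Z_i$ and $H_i$ is the hull of $G_i$.

It remains to show that exactly $d_kv$ of the $d_k^{\,v}$ tuples $(H_1,\dots,H_v)$ are forbidden. As $|H|=|Y|/2$, the set $H$ is a flat exactly when it is the zero set of an affine function $f:Y\to\mathbb F_2$. Each of the $d_k$ choices of $H_1$ prescribes $f$ on $Z_1$, and an affine function on $Z_1$ has $|Y|/|Z_1|=v$ affine extensions to $Y$. Every extension gives a tuple: its zero set in the parallel cell $Z_i$ is a translate of $H_1$ or of $Z_1\setminus H_1$, and so is a half of $Z_i$. ∎

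### The count

Split the coordinates into four sets $J_1,\dots,J_4$ of size $n/4$, and take $a\in\mathbb F_2^4$ of even weight. Call
$$Y=\bigl\{x:\ (x(J_1),\dots,x(J_4))\in\{a,\ a+1111\}\bigr\}$$
a *root*. It consists of $2^{n-3}$ even-weight words. It is a half of an $(n/2)$-cell, with blocks $J_1\cup J_2$ and $J_3\cup J_4$ and with $S=J_1\cup J_3$. By (2), it determines the unordered partition $\{J_1,\dots,J_4\}$. So the number of roots is
$$4\cdot\frac{n!}{4!\,((n/4)!)^4}=R.$$

By Lemma 1, a filling of a root has $2^{n-1}/n$ words, no two at distance 2. It is therefore an extended perfect code. Fillings of different roots have different hulls, so we obtain exactly $Rb_{n/2}$ codes. By (1) and (3),
$$b_{2k}^{M_{2k}}=\left(d_k^{\,v_{2k}}-d_kv_{2k}\right)^{M_{2k}}b_k^{M_k}.$$
This telescopes to $Rb_{n/2}=K(n)$.

For the asymptotics, write $v=v_{2k}$ in the term indexed by $k$. Since $M_{2k}\le v$,
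$$1\ge\frac{K(n)}{U(n)}=\prod_k\left(1-v\,d_k^{1-v}\right)^{M_{2k}}\ge1-\sum_k v^2d_k^{1-v}.$$
The term $k=2$ tends to zero, as $d_2=2$ and $v=2^{n/4-1}$. For the other terms, $\binom{k}{k/2}\ge2^{k/2}$ gives
$$d_k\ge2^{n/4}\qquad(k\ge4).\tag{4}$$
Since $v\ge2$ and $v^2\le4^{v-1}$, each of these fewer than $m$ terms is at most $(4/d_k)^{v-1}\le2^{2-n/4}$. Hence $K(n)\sim U(n)$, and Theorem 1 is proved. ∎

For example, $K(16)=10\,510\,500\cdot240^2\cdot25\,920=15\,692\,092\,416\,000\,000$, as in [1].

## 3. The bound is not tight

Halving need not start from a root. A *$k$-frame* is a set of $M_k$ $k$-cells that consist of even-weight words and are pairwise at distance at least 4. Thus a 1-frame is an extended perfect code.

To *refine* a $k$-frame, $k\ge2$, choose a half of each cell and take all the subcells of the chosen halves. There are $d_k^{M_k}$ choices. By (1) and (2), each gives a $(k/2)$-frame.

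We construct many $(n/8)$-frames, and then show that a random refinement can almost always be reversed. The construction is a form of generalized concatenation (compare [6]).

**Lemma 2.** *Let $h=\frac12\binom{n/4}{n/8}$. The number of $(n/8)$-frames is at least $60R\,h^4(h-1)^4$.*

*Proof.* Make the following choices.

1. Split the coordinates into four sets $J_1,\dots,J_4$ of size $n/4$, numbered in order of their least elements. There are $R/4$ ways.
2. For each $i$, choose an ordered pair of different bisections $\{S_{i,p},\,J_i\setminus S_{i,p}\}$, $p\in\mathbb F_2$, of $J_i$ into equal parts. Here $S_{i,p}$ is the part containing $\min J_i$. There are $h^4(h-1)^4$ ways.
3. Choose an even-weight coset $D$ of an $[8,4,4]$ extended Hamming code. This code is self-dual and has a permutation automorphism group of order 1344 [9]. So it has $8!/1344=30$ distinct coordinate permutations, each with 8 even-weight cosets. There are 240 ways.

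Define $\varphi:\mathbb F_2^n\to(\mathbb F_2^2)^4$ by letting the $i$-th pair of $\varphi(x)$ be
$$\bigl(x(S_{i,p}),\ x(J_i\setminus S_{i,p})\bigr),\qquad\text{where }p=x(J_i).$$
The sum of this pair is $x(J_i)$, so $\varphi$ preserves the parity of the weight. Flipping one coordinate in $J_i$ changes only the $i$-th pair. It changes the sum of that pair, and so changes exactly one of its two bits. Hence $\varphi$ does not increase distances.

A word $c\in\mathbb F_2^8$ prescribes each $p=x(J_i)$, and then the parities on $S_{i,p}$ and $J_i\setminus S_{i,p}$. Thus $\varphi^{-1}(c)$ is an $(n/8)$-cell. The $16=M_{n/8}$ cells $\varphi^{-1}(c)$, $c\in D$, therefore form a frame.

This frame determines all the choices. The dual of the Hamming code has no word of weight 2, so each pair sum takes both values on $D$. Hence both bisections of each $J_i$ occur among the blocks of the cells. The two bisections differ, so the $J_i$ are the connected components of the hypergraph formed by all these blocks. A cell with parity $p$ on $J_i$ then reveals $S_{i,p}$. This determines $\varphi$, and $D$ is the image of the union of the cells. ∎

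**Lemma 3.** *Let $2\le k\le n/8$, $r=n/k$ and $s=2^{r/2-1}$. Refine a $k$-frame $\mathcal F$ to $\mathcal F'$ by choosing the halves independently and uniformly. Call a pair $(X,Y)$, consisting of any $k$-cell and one of its halves,* present *if all subcells of $Y$ belong to $\mathcal F'$. The probability that some pair other than the chosen ones is present is at most*
$$\varepsilon_k=(4r)^n\,d_k^{-s}.$$

*Proof.* Let $Z$ be a subcell of a pair $(X,Y)$. The blocks of $X$ define a perfect matching on the $2r$ blocks of $Z$. The subcells of $Y$ arise from $Z$ by flipping the prescribed parities at both ends of an even number of matching edges. In particular, $Z$ and the matching determine $(X,Y)$. Numbering the blocks so that the edges are $\{1,2\},\{3,4\},\dots$ shows that there are at most $(2r)^n2^{2r}\le(4r)^n$ pairs in all.

We claim that two different present pairs share at most $2^{r/2}$ subcells. Suppose they share $Z$. Their matchings differ, so they contain edges $\{\gamma,\delta\}$ and $\{\gamma,\delta'\}$, respectively, with $\delta\ne\delta'$. If they had a common edge $\{\alpha,\beta\}$, then flipping $\alpha,\beta,\gamma,\delta$ and flipping $\alpha,\beta,\gamma,\delta'$ would give two cells of $\mathcal F'$ at distance 2. So the matchings have no common edge, and their union consists of at most $r/2$ cycles. Every shared subcell arises from $Z$ by flipping a union of these cycles. This proves the claim.

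Now fix a pair $(X,Y)$. If it is present but not chosen, each of its $2^{r-1}$ subcells is shared with a chosen pair. By the claim, this is possible only if $Y$ has $s$ subcells lying in $s$ different cells of $\mathcal F$. That condition does not depend on the random choices. If it holds, fix $s$ such subcells. Each belongs to $\mathcal F'$ for at most one of the $d_k$ choices in its cell of $\mathcal F$. So all of them belong to $\mathcal F'$ with probability at most $d_k^{-s}$. A union bound over the pairs finishes the proof. ∎

*Proof of Theorem 2.* First, $\sum_k\varepsilon_k\to0$, by the following three cases.

* For $k=2$, we have $\varepsilon_2=(2n)^n\,2^{-2^{n/4-1}}$.
* For $4\le k\le n/16$, we have $r\ge16$ and $s\ge8r$. By (4), $\varepsilon_k\le(4r\cdot4^{-r})^n\le2^{-n}$.
* For $k=n/8$, we have $r=s=8$ and $d_k=2^{n-O(\log n)}$. So $\varepsilon_k=2^{-3n+O(\log n)}$.

A *run* consists of a frame from Lemma 2 and successive choices of halves that refine it to a 1-frame. Since $d_{n/4}^{M_{n/4}}=4h^8$, the number of runs is
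$$60R\,h^4(h-1)^4\prod_{k=2,4,\dots,n/8}d_k^{M_k}=15\left(1-\frac1h\right)^4U(n).$$

By Lemma 3, in all but an $o(1)$ fraction of the runs, the present pairs at every step are exactly the chosen ones. At such a step, $\mathcal F'$ determines the chosen pairs, and hence $\mathcal F$. These runs can therefore be read backwards from their final codes, so they give different codes. Thus $B(n-1)\ge(15-o(1))U(n)$, and $U(n)\ge K(n)$. ∎

I do not know whether the constant 15 is best possible.

## Appendix. The family of Section 2 is that of [1]

The first assertion of [1, Theorem 1] is that different parameters in Construction 3 of that paper give different codes. That construction is phrased in terms of groups. We translate its definition, after which the assertion follows from Lemma 1.

**The definition.** Let $\Omega(G)$ be the set of neighbours of words of $G$, and let $\operatorname{Aut}(G)$ be the stabiliser of $G$ in the isometry group of $\mathbb F_2^n$. For $1\le t\le m-1$ put
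$$V^t=\{(u,u,0,\dots,0):u\in\mathbb F_2^{n/2^t}\text{ of even weight}\},\qquad A^t=V^1+\dots+V^t.$$
Let $\mathcal A^t=\operatorname{Aut}(\Omega(A^t))$ and $\mathcal B^1=\operatorname{Aut}(V^1)$. For $t\ge2$, let $\mathcal B^t$ be the group of isometries permuting the sets $z+\Omega(A^{t-1})$, $z\in V^t$. Let $\mathcal D^t$ be a transversal of $\mathcal A^t/\mathcal B^t$ in which cosets that differ by a translation have representatives that differ by a translation.

The only set of order 1 is $V^1$. A set of order $t\ge2$ is
$$\bigcup_{z\in V^t}\bigl(z+g_z(G_z)\bigr),$$
where each $G_z$ has order $t-1$ and the $g_z=w_z+\pi_z(\cdot)\in\mathcal D^{t-1}$ form a nondegenerate collection. Here *degenerate* means that all the coordinate permutations $\pi_z$ are equal and $\{z+w_z:z\in V^t\}$ is a flat. The codes are the sets $g(G)$, with $g\in\mathcal D^{m-1}$ and $G$ of order $m-1$.

**Representatives correspond to halves.** Let $X_t$ be the $2^t$-cell through $0$ whose blocks are the residue classes modulo $n/2^t$. Then $Y_t=V^t+X_{t-1}$ is a half of $X_t$ with subcells $z+X_{t-1}$, $z\in V^t$. Also $Y_1=V^1$, and $Y_{m-1}$ is a root.

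We have $\Omega(Y_t)=\Omega(X_t)$. Indeed, if $x\in X_t\setminus Y_t$, then $x+e_i$ is adjacent to $x+e_i+e_j\in Y_t$, where $j$ lies in the half-block opposite to that of $i$. By induction, $\Omega(A^t)=\Omega(X_t)$, which is the set of words with exactly one odd block.

For $t\le m-2$ there are at least four blocks, so $X_t$ is the set of words all of whose neighbours lie in $\Omega(X_t)$. Hence $\mathcal A^t=\operatorname{Aut}(X_t)$, which acts transitively on the halves of $X_t$. The group $\mathcal A^{m-1}$ consists of all parity-preserving isometries and acts transitively on the roots.

By the same description of $X_{t-1}$, the group $\mathcal B^t$ consists of the isometries permuting the subcells of $Y_t$. By (2), these subcells are the connected components of the distance-2 graph on $Y_t$. So $\mathcal B^t=\operatorname{Aut}(Y_t)$. Therefore $g\mapsto g(Y_t)$ is a bijection from $\mathcal D^t$ onto the halves of $X_t$ if $t\le m-2$, and onto the roots if $t=m-1$.

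**Degenerate collections correspond to flats.** Put $H=\bigcup_z\bigl(z+g_z(Y_{t-1})\bigr)$. If the collection is degenerate, with common permutation $\pi$, then $H=\{z+w_z:z\in V^t\}+\pi(Y_{t-1})$ is a flat.

Conversely, suppose $H$ is a flat. Its intersections with the parallel subcells of $Y_t$ are translates of one another. So all $\pi_z$ equal some $\pi$, and $w_z$ takes at most two values, which are incongruent modulo $\pi(Y_{t-1})$. Since $H$ is closed under sums of three words,
$$w_z+w_{z'}+w_{z''}\equiv w_{z+z'+z''}\pmod{\pi(Y_{t-1})}.$$
Both sides are among those two values, so they are equal. Thus $\{z+w_z:z\in V^t\}$ is a flat, and the collection is degenerate.

Isometries carry fillings to fillings. By induction on $t$, the parameters of Construction 3 therefore correspond bijectively to the choices of a root and a filling, and they produce the same codes. By Section 2, these codes are pairwise different and number exactly $K(n)$. ∎
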